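\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\title{Triangle covers of gem-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a \emph{cograph} if it has no induced path on four vertices, and it is \emph{gem-free} if the neighborhood of each vertex induces a cograph. Tuza conjectured in 1981 that a graph with at most $k$ edge-disjoint triangles can be made triangle-free by deleting at most $2k$ edges. We prove the conjecture for all gem-free graphs. This settles the case of cographs, proposed by Bonamy et al., and the case of distance-hereditary graphs.
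\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A \emph{packing} in a graph $G$ is a set of pairwise edge-disjoint triangles, and a \emph{cover} is a set of edges that contains an edge of every triangle. The largest size of a packing is denoted by $\nu(G)$, and the smallest size of a cover by $\tau(G)$. The edges of a maximum packing form a cover, so $\tau(G)\le 3\nu(G)$.

\begin{conjecture}[Tuza~\cite{tuza81,tuza90}]\label{conj:tuza}
Every graph $G$ satisfies $\tau(G)\le 2\nu(G)$.
\end{conjecture}

Equality holds for $K_4$ and $K_5$. Haxell~\cite{haxell} lowered the factor $3$ to $66/23$. After improvements by Yi~\cite{yi} and Wang~\cite{wang}, a recent preprint of Vuong~\cite{vuong} reaches $8/3$. The conjecture holds for planar graphs~\cite{tuza90}, $4$-colorable graphs~\cite{abt}, graphs of maximum average degree less than $7$~\cite{puleo}, and graphs of treewidth at most $6$~\cite{bfg}. At the dense end, Liu and Zeng~\cite{lz} proved it for sufficiently large $n$-vertex graphs with at least $n^2/4-cn$ edges, for any fixed $c<2$.

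Less is known for hereditary classes that contain arbitrarily large cliques. Bonamy, Bo\.zyk, Grzesik, Hatzel, Masa\v{r}\'ik, Novotn\'a and Okrasa~\cite{bonamy} proposed two such classes as test cases. One is the class of \emph{split graphs}, whose vertex sets are unions of a clique and an independent set. The other is the class of \emph{cographs}, the graphs with no induced path on four vertices. They handled the intersection of the two classes, whose members are the \emph{threshold graphs}.

\begin{theorem}[\cite{bonamy}]\label{thm:threshold}
Every threshold graph $G$ satisfies $\tau(G)\le 2\nu(G)$.
\end{theorem}

We settle the case of cographs. In fact, it is enough that each neighborhood is a cograph.

\begin{definition}
The \emph{gem} is a path on four vertices together with a fifth vertex adjacent to all four. A graph is \emph{gem-free} if it has no induced gem, that is, if the neighborhood of every vertex induces a cograph.
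\end{definition}

\begin{theorem}\label{thm:main}
Every gem-free graph $G$ satisfies $\tau(G)\le 2\nu(G)$.
\end{theorem}

The factor $2$ is best possible, since complete graphs are gem-free.

A graph is \emph{distance-hereditary} if any two induced paths with the same ends have the same length, and it is a \emph{parity graph} if their lengths always have the same parity. The gem has two vertices joined by induced paths of lengths $2$ and $3$, so we obtain:

\begin{corollary}
Conjecture~\ref{conj:tuza} holds for cographs, distance-hereditary graphs and parity graphs.
\end{corollary}

\subsection{A stronger form, using substitution}

Two disjoint sets of vertices are \emph{complete} to each other if all edges between them are present. Suppose that for each vertex $v$ of $G$ we are given a graph $H_v$, and that the sets $V(H_v)$ are non-empty and pairwise disjoint. To \emph{substitute} these graphs into $G$ is to take their union and make $V(H_u)$ complete to $V(H_v)$ whenever $uv\in E(G)$. We write $N(v)$ for the set of neighbors of $v$.

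\begin{theorem}\label{thm:subst}
Let $G$ be gem-free, and let $G^*$ be obtained by substituting graphs $H_v$ into $G$. If
\[
|V(H_v)|\le \sum_{u\in N(v)}|V(H_u)|\qquad\text{for every } v\in V(G),
\]
then $\tau(G^*)\le 2\nu(G^*)$.
\end{theorem}

The graphs $H_v$ are arbitrary apart from their orders. Theorem~\ref{thm:main} follows by deleting the isolated vertices of $G$ and taking each $H_v$ to be a single vertex.

The proof rests on the case $G=K_3$, in which we need to bound one specific cover. Write $e(X)$ for the number of edges with both ends in $X$.

\begin{theorem}\label{thm:three}
Suppose that $V(G)$ is partitioned into non-empty, pairwise complete sets $P,Q,R$ with $|P|\le |Q|\le |R|\le |P|+|Q|$. Then
\[
e(P\cup Q)+e(R)\le 2\nu(G).
\]
\end{theorem}

Section~\ref{sec:three} contains the proof of Theorem~\ref{thm:three}, and Section~\ref{sec:main} deduces Theorem~\ref{thm:subst}. Section~\ref{sec:questions} gives a stronger conclusion for cographs and two questions.

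\section{Preliminaries}

\begin{notation}
For disjoint vertex sets $A$ and $B$, the set of unordered pairs $ab$ with $a\in A$ and $b\in B$ is written $A\times B$. The number of edges of $G$ in $A\times B$ is $e(A,B)$, and $G[A]$ is the subgraph induced by $A$. A component of a graph is identified with its vertex set.
\end{notation}

Erd\H{o}s, Goodman and P\'osa~\cite{egp} proved that the edge set of any $n$-vertex graph can be partitioned into at most $\lfloor n^2/4\rfloor$ parts, each a triangle or a single edge. A partition with $t$ triangles has $|E(G)|-2t$ parts. Hence:

\begin{theorem}[\cite{egp}]\label{thm:egp}
Every $n$-vertex graph $G$ satisfies $|E(G)|-2\nu(G)\le \lfloor n^2/4\rfloor$.
\end{theorem}

The next lemma is the usual way of turning an edge coloring into a packing. It is also a main tool in~\cite{bonamy}.

\begin{lemma}\label{lem:oneside}
If $A$ is complete to $B$ in $G$ and $1\le |A|\le |B|$, then $\nu(G)\ge e(A)$.
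\end{lemma}
\begin{proof}
Let $k=|A|$. Write $A=\{a_i: i\in\Z_k\}$ and choose distinct vertices $b_i\in B$ for $i\in \Z_k$. The triangles $a_ia_jb_{i+j}$, one for each edge $a_ia_j$, are pairwise edge-disjoint.
\end{proof}

We also use a standard construction from design theory, known there as a starter.

\begin{lemma}\label{lem:starter}
For $0\le h\le \lfloor (r-1)/2\rfloor$ there are $h$ pairwise disjoint two-element sets $\{x_j,y_j\}\subseteq \Z_r$ such that the $2h$ differences $\pm(x_j-y_j)$ are distinct.
\end{lemma}
\begin{proof}
We may assume that $h=\lfloor (r-1)/2\rfloor$. For odd $r$, take $\{-j,j\}$ for $1\le j\le h$. For even $r$, take $\{-j,j\}$ for $1\le j<r/4$ and $\{-j,j+1\}$ for $r/4\le j\le r/2-1$. The elements used are distinct integers in $(-r/2,r/2]$. Up to sign, the sets of the first kind have distinct even differences in $(0,r/2)$, and those of the second kind have distinct odd differences in $(r/2,r)$. As $r$ is even, these differences and their negatives are distinct modulo $r$.
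\end{proof}

Two distinct vertices are \emph{twins} if every other vertex is adjacent to both or to neither. Twins may or may not be adjacent. We need two classical facts about cographs.

\begin{theorem}[\cite{seinsche,cls}]\label{thm:cograph}
Let $G$ be a cograph with at least two vertices.
\begin{enumerate}[(1)]
\item If $G$ is connected, then its complement is disconnected.
\item $G$ has a pair of twins.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

Let $r=|R|$ and $s=|P|+|Q|-r$, so that $0\le s\le |P|\le r$. If $s=0$, then $G$ has $2r$ vertices and $r^2+e(P\cup Q)+e(R)$ edges, and Theorem~\ref{thm:egp} gives the result. So assume that $s\ge 1$.

Choose $S\subseteq P$ with $|S|=s$, and let $W=(P\cup Q)\setminus S$. Then $|W|=r$ and $Q\subseteq W$. Put
\[
h=\Big\lfloor \frac{r-s}{2}\Big\rfloor,\qquad \theta=\frac{2h}{r-1},
\]
with $\theta=0$ when $r=1$. Thus $0\le\theta\le 1$ and $\theta\binom r2=hr$. Since $S$ is complete to $Q$ and $2|Q|\ge r+s$, we have
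\begin{equation}\label{eq:SW}
e(S,W)\ge s\Big\lceil \frac{r+s}{2}\Big\rceil .
\end{equation}
Name the two sets $W,R$ as $A,B$, in an order for which $e(A)\ge e(B)$.

\begin{claim}\label{cl:packing}
$\nu(G)\ge \theta e(A)+e(S,W)+\nu(G[B])+\nu(G[S])$.
\end{claim}
\begin{proof}
Label $A=\{a_i: i\in\Z_r\}$ and $B=\{b_i: i\in \Z_r\}$. Then $A\times B$ is partitioned into the perfect matchings $M_t=\{b_ia_{i+t}: i\in\Z_r\}$, where $t\in\Z_r$. Take sets $\{x_j,y_j\}$, $1\le j\le h$, from Lemma~\ref{lem:starter}, and consider the triples
\[
\{b_i,\ a_{i+x_j},\ a_{i+y_j}\},\qquad i\in \Z_r,\quad 1\le j\le h.
\]
No two of them share a pair in $A\times B$, because the sets $\{x_j,y_j\}$ are disjoint. No two share a pair inside $A$, because the differences are distinct.

Such a triple is a triangle of $G$ exactly when its pair inside $A$ is an edge. If the labeling of $A$ is uniformly random, each edge inside $A$ is one of these $hr$ pairs with probability $\theta$. Fix a labeling for which at least $\theta e(A)$ of the triples are triangles, and take these triangles.

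There remain $r-2h\ge s$ matchings $M_t$ whose index lies in none of the sets $\{x_j,y_j\}$. Give a different one, $M(v)$, to each $v\in S$. For each edge $vx$ with $v\in S$ and $x\in W$, let $y\in R$ be the partner of $x$ in $M(v)$. As $S$ is complete to $R$, the vertices $v,x,y$ form a triangle. This gives $e(S,W)$ triangles, edge-disjoint from each other and from those already taken.

No edge inside $B$ or inside $S$ has been used, so we can add maximum packings of $G[B]$ and $G[S]$.
\end{proof}

Let
\[
m=\min\{e(B),\lfloor r^2/4\rfloor\},\qquad L=(1-2\theta)e(A)+m+\lfloor s^2/4\rfloor .
\]
By Theorem~\ref{thm:egp}, $e(B)-2\nu(G[B])\le m$ and $e(S)-2\nu(G[S])\le\lfloor s^2/4\rfloor$. Also,
\[
e(P\cup Q)+e(R)=e(A)+e(B)+e(S)+e(S,W).
\]
Subtracting twice the inequality of Claim~\ref{cl:packing}, we get
\[
e(P\cup Q)+e(R)-2\nu(G)\le L-e(S,W).
\]
In view of~\eqref{eq:SW}, the next claim finishes the proof of the theorem.

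\begin{claim}
$L\le s\lceil (r+s)/2\rceil$.
\end{claim}
\begin{proof}
\textbf{Case I}: $\theta\ge 1/2$.

Here $h\ge 1$, so $r\ge 3$. Since $m\le e(A)$ and $1-2\theta\le 0$,
\[
L\le (2-2\theta)m+\frac{s^2}4\le \frac{(1-\theta)r^2}{2}+\frac{s^2}{4}.
\]
If $r-s$ is even, then $1-\theta=(s-1)/(r-1)\le s/r$, and so $L\le rs/2+s^2/4\le s(r+s)/2$. If $r-s$ is odd, then $1-\theta=s/(r-1)$. Using $r^2/(r-1)\le r+3/2$, we obtain
\[
L\le \frac{s(r+1)}2+\frac{s+s^2}{4}\le \frac{s(r+s+1)}{2}.
\]

\textbf{Case II}: $\theta<1/2$.

Since $e(A)\le\binom r2$,
\[
L\le \binom r2-2hr+\Big\lfloor \frac{r^2}4\Big\rfloor+\Big\lfloor \frac{s^2}4\Big\rfloor .
\]
If $r-s$ is even, then $2h=r-s$, and
\[
L\le rs-\frac{r^2}{4}+\frac{s^2}{4}-\frac r2=\frac{s(r+s)}2-\frac{(r-s)^2}{4}-\frac r2 .
\]
If $r-s$ is odd, then $2h=r-s-1$ and the two floors add up to $(r^2+s^2-1)/4$. Hence
\[
L\le rs-\frac{r^2}{4}+\frac{s^2}{4}+\frac r2-\frac14=\frac{s(r+s+1)}2-\frac{(r-s-1)^2}{4}.
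\]
Both bounds imply the claim.
\end{proof}

\section{Gem-freeness of $G$ implies $\tau(G)\le 2\nu(G)$}\label{sec:main}

We first show that a gem-free graph can be taken apart by splitting vertices and merging twins. We then define a structure, called a frame, that encodes one cover and two packings, and show that it can be carried back through both operations.

\subsection{Splitting and twins}

Splitting a vertex along the components of its neighborhood is a standard reduction for problems about triangles. We apply it to all vertices at once. The graph $\widehat G$ has a vertex $(v,C)$, called a \emph{copy} of $v$, for every $v\in V(G)$ and every component $C$ of $G[N(v)]$. For each edge $uv$ of $G$ it has one edge, joining $(u,C)$ to $(v,C')$, where $v\in C$ and $u\in C'$. Let $\pi(v,C)=v$.

\begin{lemma}\label{lem:split}\hfill
\begin{enumerate}[(1)]
\item $\pi$ induces a bijection between the edges of $\widehat G$ and those of $G$, and between their triangles.
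\item Two distinct vertices of $\widehat G$ that are adjacent or have a common neighbor have distinct images under $\pi$.
\item The neighborhood of $(v,C)$ in $\widehat G$ induces a graph isomorphic to $G[C]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bijection of edges holds by definition, and it implies (2). It also shows that a triangle of $\widehat G$ is mapped to a triangle. Conversely, at each vertex of a triangle of $G$, the other two vertices lie in one component of the neighborhood. So the three corresponding edges of $\widehat G$ form a triangle. This proves (1).

Finally, $\pi$ maps the neighbors of $(v,C)$ bijectively onto $C$. By the correspondence of triangles, two of them are adjacent exactly when their images are.
\end{proof}

By (3), if $G$ is gem-free and has an edge, then $\widehat G$ satisfies the hypothesis of the next lemma.

\begin{lemma}\label{lem:twins}
Let $G$ be a gem-free graph with at least one vertex, in which every neighborhood is non-empty and induces a connected graph. Then $G$ has a pair of twins.
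\end{lemma}
\begin{proof}
If every neighborhood is a clique, then the ends of any edge are twins. So assume that some neighborhood is not a clique. Being connected, it contains an induced path on three vertices. The ends of this path are non-adjacent and have two adjacent common neighbors.

For a vertex set $I$, let $\Gamma(I)$ be the set of vertices adjacent to all of $I$. We have just seen that there are an independent set $I$ with $|I|\ge 2$ and a component $M$ of $G[\Gamma(I)]$ with $|M|\ge 2$. Choose such $I$ and $M$ with $|M|$ as small as possible.

We claim that every vertex outside $M$ is adjacent to all of $M$ or to none of it. Suppose that $z\notin M$ violates this. As $M$ is connected, there are adjacent $y,y'\in M$ such that $z$ is adjacent to $y$ but not to $y'$. Then $z\notin I$, since $I$ is complete to $M$. Also $z\notin\Gamma(I)$, since otherwise $z$ would lie in the component $M$. Hence some $b\in I$ is not adjacent to $z$.

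If $z$ had a neighbor $a\in I$, then $z,a,y',b$ would be an induced path in $N(y)$, which is impossible. So $I'=I\cup\{z\}$ is an independent subset of $N(y)$.

By Theorem~\ref{thm:cograph}(1), the complement of $G[N(y)]$ is disconnected, and $I'$ lies in one of its components. Any vertex $u$ of another component is adjacent to $y$ and to all of $I'$. Thus the component $M'$ of $G[\Gamma(I')]$ that contains $y$ also contains $u$. But $\Gamma(I')\subseteq \Gamma(I)\setminus\{y'\}$, so $M'\subseteq M\setminus\{y'\}$. This contradicts the choice of $M$ and proves the claim.

The set $M$ lies in the neighborhood of any vertex of $I$, so $G[M]$ is a cograph. It has twins by Theorem~\ref{thm:cograph}(2), and by the claim they are twins in $G$.
\end{proof}

\subsection{Frames}

\subsubsection{A first example}

Suppose that $V(G)$ is partitioned into non-empty sets $K,Y_1,\dots,Y_t$, that $K$ is complete to $Y=Y_1\cup\dots\cup Y_t$, and that no edge joins two different sets $Y_i$. Suppose also that $|Y_i|\le |K|\le |Y|$ for every $i$. Lemma~\ref{lem:oneside}, applied to $(K,Y)$, gives a packing of size $e(K)$. Applied separately to each $(Y_i,K)$, using only the edges inside $Y_i$ and those of $Y_i\times K$, it gives a packing of size $e(Y)$. The edges inside $K$ and inside $Y$ form a cover, so
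\[
\tau(G)\le e(K)+e(Y)\le 2\nu(G).
\]
The two packings may use the same edges between $K$ and $Y$. This is why the definition below has two families of pairs. Theorem~\ref{thm:three} supplies a third kind of piece, which takes part in both packings.

\subsubsection{The definition}

A \emph{weighted graph} $(G,w)$ is a graph with a positive integer $w(v)$ on each vertex. We put $w(A)=\sum_{v\in A}w(v)$.

\begin{definition}
A \emph{piece} of $(G,w)$ is an object of one of the following two kinds.
\begin{enumerate}[(1)]
\item A \emph{pair} $(A,B)$ consists of non-empty vertex sets that are complete to each other, with $w(A)\le w(B)$. Its \emph{edge set} is $A\times B$, and its only \emph{bag} is $A$.
\item A \emph{triple} $(P,Q,R)$ consists of non-empty, pairwise complete vertex sets, with
\[
w(P)\le w(Q)\le w(R)\le w(P)+w(Q).
\]
Its \emph{edge set} is $(P\times Q)\cup(P\times R)\cup(Q\times R)$, and its \emph{bags} are $P$, $Q$ and $R$.
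\end{enumerate}
A piece \emph{contains} a vertex if one of its two or three sets does.
\end{definition}

\begin{definition}
A \emph{frame} of $(G,w)$ consists of a set $F\subseteq E(G)$, two families $\cA,\cB$ of pairs, and a family $\cT$ of triples, satisfying the four conditions below. The bags of these pieces are the bags of the frame, and a vertex in no bag is called \emph{free}.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $F$ has no triangle. It contains $A\times B$ for every $(A,B)\in\cA\cup\cB$, and $(P\cup Q)\times R$ for every $(P,Q,R)\in \cT$.
\item The pieces of $\cA\cup\cT$ have pairwise disjoint edge sets, and so do the pieces of $\cB\cup\cT$.
\item Every edge outside $F$ lies inside a bag, or belongs to $P\times Q$ for some $(P,Q,R)\in\cT$.
\item No two free vertices are adjacent, and no pair of $\cB$ contains a free vertex.
\end{enumerate}
\end{definition}

\begin{observation}\label{ob:free}
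Let $v$ be a free vertex of a frame, and let $N=N(v)$.
\begin{enumerate}[(1)]
\item Every edge at $v$ is in $F$, and no edge inside $N$ is in $F$.
\item Every piece of the frame containing $v$ is a pair $(A,B)\in\cA$ with $v\in B$ and $A\subseteq N$.
\item If $w(v)\le w(N)$, then adding $(\{v\},N)$ to $\cB$ gives a frame in which $v$ is not free.
\end{enumerate}
\end{observation}
\begin{proof}
By (F3), each end of an edge outside $F$ lies in a bag. So the edges at $v$ are in $F$, and the rest of (1) holds since $F$ has no triangle. Part (2) follows from (F4) and the definition of bags. In (3), condition (F1) follows from (1), condition (F2) holds since no piece of $\cB\cup\cT$ contained $v$, and (F3) is unaffected. Condition (F4) holds since $N$ has no free vertex.
\end{proof}

\subsection{Existence of frames}

\begin{lemma}\label{lem:unsplit}
Give each copy of $v$ in $\widehat G$ the weight $w(v)$. If $\widehat G$ has a frame with these weights, then $(G,w)$ has a frame.
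\end{lemma}
\begin{proof}
Any two vertices of a piece are adjacent or have a common neighbor. By Lemma~\ref{lem:split}(2), $\pi$ is injective on the vertices of each piece. It therefore maps a piece to a piece with the same weights, and maps the edge set of the first onto that of the second.

Apply $\pi$ to $F$ and to all pieces of the frame. Conditions (F1)--(F3) follow from Lemma~\ref{lem:split}(1). A vertex of $G$ is free exactly when all of its copies are free, and this gives (F4).
\end{proof}

\begin{lemma}\label{lem:unmerge}
Let $x,y$ be twins in $(G,w)$. Let $G'$ be obtained by deleting $y$, renaming $x$ as $v$, and setting $w(v)=w(x)+w(y)$. If $(G',w)$ has a frame, then so does $(G,w)$.
\end{lemma}
\begin{proof}
Let $N$ be the neighborhood of $v$ in $G'$. By symmetry assume that $w(x)\le w(y)$. By Observation~\ref{ob:free}(3), we may choose a frame of $G'$ that falls under one of the following two cases.

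\textbf{Case I}: $v$ is not free.

Replace $v$ by both $x$ and $y$ in every set of every piece, and replace each edge $uv\in F$ by $ux$ and $uy$. The weights of the sets do not change, and (F2) is preserved. The new set $F$ does not contain $xy$, so a triangle in it would give a triangle in the old one. Hence (F1) holds. If $xy$ is an edge, it lies inside a bag that used to contain $v$, and every other edge inherits (F3) from $G'$. The set of free vertices is unchanged, so (F4) holds.

\textbf{Case II}: $v$ is free and $w(N)<w(x)+w(y)$.

Delete from $F$ the edges at $v$, and delete from $\cA$ all pairs containing $v$. By Observation~\ref{ob:free}, no remaining piece contains $v$, every deleted bag is a subset of $N$, and $F$ has no edge inside $N$. Now proceed as follows.
\begin{enumerate}[(a)]
\item If $xy\notin E(G)$, add $N\times\{x,y\}$ to $F$ and the pair $(N,\{x,y\})$ to $\cA$. If $N=\emptyset$, nothing was deleted and we add nothing.
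\item If $xy\in E(G)$ and $w(N)+w(x)\le w(y)$, add $(N\cup\{x\})\times\{y\}$ to $F$ and the pair $(N\cup\{x\},\{y\})$ to $\cA$.
\item If $xy\in E(G)$ and $w(N)+w(x)>w(y)$, then $N\ne\emptyset$. The sets $N,\{x\},\{y\}$ are pairwise complete, and each weighs less than the other two together. Ordered by weight, they form a triple $(P,Q,R)$. Add $(P\cup Q)\times R$ to $F$ and the triple to $\cT$.
\end{enumerate}

We check the four conditions. A triangle of the new set $F$ would contain $x$ or $y$, so it would lie inside $N\cup\{x,y\}$. The only edges of $F$ inside this set are the added ones, and they form a bipartite graph. This gives (F1).

Every edge of the new piece has an end in $\{x,y\}$, while no other piece contains $x$ or $y$. This gives (F2).

If $N\neq\emptyset$, the new piece has a bag containing $N$, and hence containing every deleted bag. So (F3) still holds for the edges that avoid $x$ and $y$. An edge at $x$ or $y$ is in $F$, or lies inside the bag $N\cup\{x\}$ in (b), or belongs to $P\times Q$ in (c). This gives (F3).

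Finally, every vertex that was in a bag is still in a bag, and no vertex of $N$ is free. If $x$ and $y$ are adjacent, then $x$ is in a bag. The family $\cB$ has not changed. This gives (F4).
\end{proof}

\begin{lemma}\label{lem:exist}
Every weighted gem-free graph has a frame.
\end{lemma}
\begin{proof}
We use induction on the number of edges. If there are none, take $F,\cA,\cB,\cT$ to be empty. Otherwise, by Lemmas~\ref{lem:split} and~\ref{lem:twins}, the graph $\widehat G$ is gem-free and has twins $x,y$. It has the same number of edges as $G$ and has no isolated vertex. Thus $\widehat G-y$ is a gem-free graph with fewer edges than $G$, and it has a frame for every choice of weights. Lemma~\ref{lem:unmerge} gives a frame of $\widehat G$, and Lemma~\ref{lem:unsplit} gives a frame of $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:subst}}

Put $w(v)=|V(H_v)|$, and take a frame of $(G,w)$, using Lemma~\ref{lem:exist}. Since $w(v)\le w(N(v))$ for every $v$, repeated use of Observation~\ref{ob:free}(3) lets us assume that no vertex is free.

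For $A\subseteq V(G)$ write $A^*=\bigcup_{v\in A}V(H_v)$, and let
\[
F^*=\bigcup_{uv\in F}V(H_u)\times V(H_v),\qquad D=E(G^*)\setminus F^*.
\]
A triangle of $F^*$ would give a triangle of $F$. So $D$ is a cover of $G^*$.

We assign each edge of $D$ to exactly one piece. A pair occurring in both $\cA$ and $\cB$ counts as two pieces. For each $(P,Q,R)\in\cT$, the edges of $P^*\times Q^*$ are in $D$ by (F1), and we assign them to this triple. By (F2), no edge is assigned twice. Any other edge of $D$ lies inside $A^*$ for some bag $A$. For an edge of some $H_v$ this holds because $v$ is not free, and for the remaining edges it follows from (F3). Assign the edge to a piece having such a bag. Let $D_\beta$ be the set of edges assigned to the piece $\beta$.

For a pair $\beta=(A,B)$, let $G_\beta$ be the graph on $A^*\cup B^*$ with edge set $(A^*\times B^*)\cup D_\beta$. Its edges inside $A^*$ are exactly those of $D_\beta$, and $|A^*|\le |B^*|$. By Lemma~\ref{lem:oneside},
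\begin{equation}\label{eq:pair}
|D_\beta|\le \nu(G_\beta).
\end{equation}
For a triple $\beta=(P,Q,R)$, let $G_\beta$ be the graph on $P^*\cup Q^*\cup R^*$ with edge set $\big((P^*\cup Q^*)\times R^*\big)\cup D_\beta$. The three sets are pairwise complete in $G_\beta$, and $D_\beta$ consists of the edges of $G_\beta$ inside $P^*\cup Q^*$ or inside $R^*$. By Theorem~\ref{thm:three},
\begin{equation}\label{eq:triple}
|D_\beta|\le 2\nu(G_\beta).
\end{equation}

The graphs $G_\beta$ with $\beta\in\cA\cup\cT$ are pairwise edge-disjoint subgraphs of $G^*$. Indeed, they share no edge of $F^*$ by (F2), and no edge of $D$ by the assignment. The same is true for $\beta\in \cB\cup\cT$. Therefore, by~\eqref{eq:pair} and~\eqref{eq:triple},
\begin{equation}\label{eq:final}
\tau(G^*)\le |D|\le \sum_{\beta\in\cA\cup\cT}\nu(G_\beta)+\sum_{\beta\in\cB\cup\cT}\nu(G_\beta)\le 2\nu(G^*).
\end{equation}
This proves Theorem~\ref{thm:subst}, and with it Theorem~\ref{thm:main}. \qed

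\section{Bipartite subgraphs and further questions}\label{sec:questions}

For cographs, the cover can be chosen to meet all odd cycles. This fails for gem-free graphs in general, as the $5$-cycle shows.

\begin{observation}
Every cograph $G$ can be made bipartite by deleting at most $2\nu(G)$ edges.
\end{observation}
\begin{proof}
We may assume that $G$ has an edge and no isolated vertex. Give each vertex weight $1$. By Theorem~\ref{thm:cograph}(2), a frame of $G$ can be built from the empty frame of a single weighted vertex using only Lemma~\ref{lem:unmerge}.

Each step keeps $F$ bipartite. In Case~I, give $x$ and $y$ the color of $v$. In Case~II, all of $N$ has one color, by Observation~\ref{ob:free}(1). The added edges form a bipartite graph on $N\cup\{x,y\}$ with $N$ contained in one side, so the coloring extends to $x$ and $y$. Observation~\ref{ob:free}(3) does not change $F$, and so~\eqref{eq:final} gives $|E(G)\setminus F|\le 2\nu(G)$.
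\end{proof}

The proof of Theorem~\ref{thm:three} uses the edges between $P$ and $Q$ only through~\eqref{eq:SW}. We do not know whether this assumption can be dropped.

\begin{question}
Suppose that $V(G)$ is partitioned into sets $X$ and $Y$ that are complete to each other, with $|Y|\le |X|\le 2|Y|$. Must $e(X)+e(Y)\le 2\nu(G)$ hold?
\end{question}

Our argument does not settle Conjecture~\ref{conj:tuza} in general. Nor does it cover split graphs or unit interval graphs, the other classes discussed in~\cite{bonamy}. The gem belongs to both classes, and it has connected neighborhoods but no twins.

\begin{question}
Can frames be extended, by allowing further kinds of pieces, to prove Conjecture~\ref{conj:tuza} for all interval graphs?
\end{question}

\end{document}
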